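\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\on}{\operatorname}
\newcommand{\kk}{{\bf k}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\h}{{\mathfrak h}}
\newcommand{\f}{{\mathfrak f}}
\newcommand{\s}{{\mathfrak s}}
\newcommand{\gl}{{\mathfrak{gl}}}
\newcommand{\grt}{{\mathfrak{grt}}}
\newcommand{\krv}{{\mathfrak{krv}}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\ad}{\on{ad}}
\newcommand{\lbr}{[\![}
\newcommand{\rbr}{]\!]}

\begin{document}

\title[Density of associators among Kashiwara--Vergne solutions]
{Drinfeld associators, Galois orbits and density among the solutions
of the Kashiwara--Vergne equations}
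\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is conjectured that all solutions of the Kashiwara--Vergne (KV) equations
come from Drinfeld associators. We prove a local and an asymptotic form of this
statement. On a simple Lie algebra of rank at least $2$, any convergent solution
agrees with one coming from an associator, to any given order at any given number
of generic points. In each nilpotent-by-abelian quotient of the free Lie algebra
beyond the first two, associators account for a proportion tending to $1$ of the
$S_3$-symmetric infinitesimal solutions of large weight. As an application, we show
that almost every $\ell$-adic local system on ${\mathbb P}^1-\{0,1,\infty\}$ close
to the trivial one has an open Galois orbit among those with the same local monodromy.
\end{abstract}

\maketitle

\section*{Introduction}

The equations introduced by Kashiwara and Vergne in \cite{KV} were solved by
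Alekseev and Meinrenken (\cite{AM}), and related to Drinfeld's theory by Alekseev
and Torossian (\cite{AT}). Alekseev, Enriquez and Torossian then wrote down the
solution $\mu_\Phi$ attached to an associator $\Phi$ (\cite{AET}). They asked
whether, up to a trivial one-parameter family, there are any other solutions.
Since $\Phi\mapsto\mu_\Phi$ is a morphism of torsors, this amounts to the
conjecture of \cite{AT} that the inclusion of graded Lie algebras
$$\grt_1\subset\krv$$
is an equality in weights $\geq 2$.

The left side is now known. It contains a free Lie algebra on generators
$\sigma_3,\sigma_5,\dots$ by Brown's theorem (\cite{Br}), and is equal to it by
the recent proof of the Deligne--Drinfeld conjecture (\cite{O,W}). Equality with
the right side has been checked up to weight $29$ by Naef and Willwacher
(\cite{NW}); for small depth, see \cite{FKRS}.

We do not prove the conjecture. We prove that it holds locally on simple Lie
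algebras (Theorem \ref{thm:simple}, Corollary \ref{cor:an}) and, for symmetric
solutions, asymptotically on solvable ones (Theorem \ref{thm:solv}). Neither
statement involves a bound on weight or depth. Both come from lower bounds:
in these two settings, $\grt_1$ is as large as the first KV equation and the
symmetry in the three punctures allow. The pentagon equation imposes no local
condition in the first setting, and asymptotically none in the second.

This has an arithmetic consequence. For surfaces of higher genus, the mapping
class group acts ergodically on moduli spaces of flat connections (\cite{Go}).
For a pair of pants it acts trivially, although the moduli spaces have positive
dimension in rank $\geq 2$. Theorem \ref{thm:gal} shows that the Galois group
takes over its role: near the trivial local system, generic Galois orbits are
open in their symplectic leaves.

The proofs go as follows. An element of $\krv$ is the Hamiltonian vector field
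of an invariant function of $(x,y)$. We expand this function near commuting pairs.
To leading order the Poisson bracket becomes constant, and the $\sigma_m$ become
commuting harmonic oscillators, with frequencies
$$\alpha(x)^m+\alpha(y)^m-\alpha(x+y)^m$$
indexed by the roots $\alpha$. The bracket $[\sigma_3,\sigma_5]$ starts with a
nonzero cubic term. The oscillators separate the monomials of this term, and
those monomials generate everything we need. The freeness of $\grt_1$ is not used.

The frequencies are the infinitesimal form of Ihara's universal Jacobi sums
(\cite{Ih1}), which describe the metabelian quotient; associators in that quotient
were studied by Kurlin (\cite{Ku}). Building trees from cubic terms is familiar from
the theory of the Torelli group (\cite{Ha}). Producing modules over large rings
inside a Lie algebra of vector fields is the method of Anders\'en and Lempert
(\cite{AL}). Theorem \ref{thm:simple} is analogous to the irreducibility theorem
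of Cantat and Loray for the braid group action on the character variety of the
four-punctured sphere (\cite{CL}).

\section{Preliminary results}

Throughout, $\kk$ is an algebraically closed field of characteristic $0$.
Graded Lie algebras are direct sums of their components, and a hat denotes completion.

\subsection{Special derivations and their Hamiltonians}

Let $\f$ be the free Lie algebra on $x,y$, and put $z:=-x-y$. We write
$\lbr v,w\rbr$ for the derivation $x\mapsto[v,x]$, $y\mapsto[w,y]$. It is called
special if it kills $x+y$. Its weight is the degree of $v$ and $w$.
The Lie algebra $\krv$ of \cite{AT,AET} consists of the special derivations
whose divergence is a coboundary.

Let $(\ ,\ )$ be the universal invariant symmetric bilinear form on $\f$, and
let $\cH$ be the part of degree $\geq 3$ of its target. An element $F\in\cH$ has
partial derivatives $F_x,F_y\in\f$, defined by
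$\delta F=(\delta x,F_x)+(\delta y,F_y)$. They satisfy
\begin{equation}\label{inv}
[x,F_x]+[y,F_y]=0.
\end{equation}
By \cite[Section 6]{Dr}, the map $F\mapsto\lbr F_x,F_y\rbr$ is a bijection from
$\cH$ to the special derivations of weight $\geq 2$. Their commutator corresponds
to the bracket $\{F,F'\}=\lbr F_x,F_y\rbr(F')$, which by (\ref{inv}) is
\begin{equation}\label{br}
\{F,F'\}=(F_y-F_x,[y,F'_y]).
\end{equation}
We identify a special derivation with its Hamiltonian $F$. The group $S_3$ acts
on $\cH$ by permuting $x,y,z$.

If $\g$ is a Lie algebra with a nondegenerate invariant symmetric form, then
$F\in\cH$ specializes to an invariant polynomial $F^\g$ on $\g\times\g$, with
gradient $(F_x,F_y)$. The bracket becomes the linear Poisson bracket of $\g\times\g$.

\subsection{The elements $\sigma_m$}

The map $\psi\mapsto\lbr\psi(x,z),\psi(y,z)\rbr$ identifies $\grt_1$ with a Lie
subalgebra of $\krv$ (\cite{AT,AET}). The relations $\psi(y,x)=-\psi(x,y)$ and
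$\psi(x,y)+\psi(y,z)+\psi(z,x)=0$ show that the corresponding Hamiltonians are
$S_3$-invariant.

Put $\f':=[\f,\f]$ and $H:=\f'/[\f',\f']$. We identify $H$ with $\kk[a,b]$ by
$P\mapsto P(\ad x,\ad y)[x,y]$. For $u=(a,b)$ we set
$$c:=-a-b,\qquad \omega(u):=abc,\qquad p_m(u):=a^m+b^m+c^m.$$
For each odd $m\geq3$ there is $\sigma_m\in\grt_1$ of weight $m$ whose class in
$H$ is $-p_m/(ab)$ (\cite[Section 6]{Dr}). These classes span the image of
$\grt_1$ in $H$ (see \cite[Section 2.1]{AET}).

We fix any such family $(\sigma_m)$. Let $F_m$ be the Hamiltonian of $\sigma_m$,
and let $\s\subset\grt_1$ be the Lie algebra generated by the $F_m$.
Since $[y,z]=[x,y]=-[x,z]$, we have in $H$
\begin{equation}\label{metab}
(F_m)_x=b\,p_m/\omega,\qquad (F_m)_y=-a\,p_m/\omega.
\end{equation}

\section{The main results}

\subsection{Simple Lie algebras}

Let $\g$ be a simple Lie algebra of rank $r$, with adjoint group $G$.

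\begin{theorem}\label{thm:simple}
Assume $r\geq2$.

1) No nonzero linear differential operator on the field $\kk(\g\times\g)^G$
annihilates all the functions $F^\g$, $F\in\s$.

2) For all $N,s\geq1$ there is a dense Zariski open set
$\Omega\subset(\g\times\g)^s$ with the following property. For any
$(\xi_1,\dots,\xi_s)\in\Omega$ and any invariant polynomial $E$ on $\g\times\g$,
there is $F\in\s$ such that $F^\g-E$ vanishes to order $N$ at every $\xi_i$.
\end{theorem}

In particular, every element of $\krv$ agrees with an element of $\grt_1$ to any
given order at generic points of $\g\times\g$.

Here is the corresponding statement for solutions. Let $\partial_0$ be the
grading derivation of $\f$. A solution $\mu\in\on{SolKV}(\CC)$, in the sense of
\cite{AET}, gives the pair $(A_\mu,B_\mu)$ of the original KV problem through
$\lbr A_\mu,B_\mu\rbr=\mu^{-1}\partial_0\mu-\partial_0$. We say that $\mu$
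converges on $\g$ if its specialization lies in the group
$\on{TAut}_2^{an}(\g)$ of \cite[Section 9]{AET}.

\begin{corollary}\label{cor:an}
Let $\g$ be a complex simple Lie algebra of rank $\geq2$, let $N,s\geq1$, and let
$\mu\in\on{SolKV}(\CC)$ converge on $\g$. For all $(\xi_1,\dots,\xi_s)$ near $0$
in $(\g\times\g)^s$ and outside a proper analytic subset, there is an associator
$\Phi$ such that the vector field $\lbr A_{\mu_\Phi},B_{\mu_\Phi}\rbr$ converges
and agrees with $\lbr A_\mu,B_\mu\rbr$ to order $N$ at every $\xi_i$.
\end{corollary}

\subsection{Solvable Lie algebras}

Let $\gamma_1=\f'$, $\gamma_{i+1}=[\f',\gamma_i]$ be the lower central series of
$\f'$. For a finite dimensional solvable Lie algebra, all morphisms from $\f$ to
it factor through some $\f/\gamma_d$. For a graded subspace $V\subset\cH$, let
$\dim_{n,d}V$ be the dimension of the image of its weight $n$ part under
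$$F\mapsto(F_x,F_y)\in(\f/\gamma_d)^2.$$
Let $\krv^{S_3}$ be the set of elements of $\krv\cap\cH$ which are $S_3$-invariant.

\begin{theorem}\label{thm:solv}
Fix $d\geq4$. For each of $V=\s$, $\grt_1$, $\krv^{S_3}$, $\cH^{S_3}$, we have
$$\dim_{n,d}V=\frac{n^{2d-3}}{6\,d(d-1)\,(2d-3)!}+O(n^{2d-4})\qquad(n\to\infty).$$
In particular $\dim_{n,d}\grt_1/\dim_{n,d}\krv^{S_3}\to1$. Without the symmetry
condition, $\liminf_n\dim_{n,d}\grt_1/\dim_{n,d}\krv\geq1/6$.
\end{theorem}

\subsection{Galois orbits}

Let $\ell$ be a prime, and let $\pi$ be the pro-$\ell$ fundamental group of
${\mathbb P}^1_{\overline\QQ}-\{0,1,\infty\}$. It is free on loops $X,Y$ around
$0,1$. The group $\Gamma:=\on{Gal}(\overline\QQ/\QQ(\mu_{\ell^\infty}))$ acts on
$\pi$ by outer automorphisms, preserving the conjugacy classes of $X$, $Y$ and $XY$.

Let $\g$ be an absolutely simple Lie algebra over $\QQ_\ell$, of absolute rank
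$r\geq2$. Let $\Lambda\subset\g$ be a lattice with
$[\Lambda,\Lambda]\subset\ell^2\Lambda$, and put $P:=\exp\Lambda$. Then
$\on{Hom}(\pi,P)=\Lambda\times\Lambda$. For $\rho$ in this set, let
${\mathcal F}(\rho)$ consist of all $\rho'$ such that every invariant polynomial
of $\g$ takes the same value on $\log\rho'(Z)$ and on $\log\rho(Z)$, for
$Z=X,Y,XY$. It contains the orbit of $\rho$ under $\Gamma$ and conjugation by $P$.

\begin{theorem}\label{thm:gal}
For $\rho$ outside the zero set of a nonzero convergent power series on
$\Lambda\times\Lambda$, this orbit is open in ${\mathcal F}(\rho)$. For such $\rho$
there is $C>0$ such that, for all $m$, the $\Gamma$-orbit of the conjugacy class of
$\rho\bmod\exp(\ell^m\Lambda)$ has at least $C\ell^{m(\dim\g-3r)}$ elements.
\end{theorem}

The last number is thus a lower bound for the degree of the field of moduli of
the corresponding finite torsor over ${\mathbb P}^1-\{0,1,\infty\}$.

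\subsection{Organization of the proofs}

Section \ref{sec:exp} contains the expansion near commuting pairs, on which
everything else rests. Theorem \ref{thm:simple} is proved in Section
\ref{sec:simple} and Theorem \ref{thm:solv} in Section \ref{sec:solv}.
Corollary \ref{cor:an} and Theorem \ref{thm:gal} are deduced from Theorem
\ref{thm:simple} in Section \ref{sec:an}.

\section{Expansion near commuting pairs}\label{sec:exp}

\subsection{The leading term of the bracket}

Let $\g$ be simple or equal to $\gl_N$. Choose a Cartan subalgebra $\h$, with
root system $R$ and root vectors such that $(e_\alpha,e_{-\alpha})=1$.
We restrict invariant functions to the pairs
\begin{equation}\label{slice}
x\in\h\ \text{regular},\qquad y=y_0+(\ad x)^{-1}q,\qquad y_0\in\h,\quad
q=\sum_{\alpha\in R}q_\alpha e_\alpha.
\end{equation}
Thus $[x,y]=q$. The restrictions are polynomials in the $q_\alpha$ with
coefficients rational in $(x,y_0)$. Their order and their initial form refer
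to the degree in $q$. Put
$$u_\alpha:=(\alpha(x),\alpha(y_0)),\qquad\omega_\alpha:=\omega(u_\alpha),\qquad
N_\alpha:=q_\alpha q_{-\alpha}/\omega_\alpha,\qquad
\partial_\alpha:=\partial/\partial q_\alpha.$$
As $\omega_{-\alpha}=-\omega_\alpha$, the formula
$\{f,f'\}_0:=\sum_{\alpha\in R}\omega_\alpha\,\partial_\alpha f\,\partial_{-\alpha}f'$
defines a Poisson bracket. It satisfies
\begin{equation}\label{rot}
\{N_\alpha,q_{\pm\alpha}\}_0=\mp q_{\pm\alpha},\qquad
\{N_\alpha,q_\beta\}_0=0\quad(\beta\neq\pm\alpha).
\end{equation}

\begin{lemma}\label{lem:br}
If invariant polynomials $F,F'$ have orders at least $i,j\geq2$, then
$\{F,F'\}=\{F,F'\}_0+O(q^{i+j-1})$.
\end{lemma}

\begin{proof}
By (\ref{slice}),
$F_y=\sum_\alpha\alpha(x)\partial_\alpha F\,e_{-\alpha}+O(q^i)$, so
$$[y,F_y]=-\sum_\alpha\alpha(x)\alpha(y_0)\partial_\alpha F\,e_{-\alpha}+O(q^i).$$
By (\ref{inv}), the component of $F_x$ orthogonal to $\h$ is
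$-\sum_\alpha\alpha(y_0)\partial_\alpha F\,e_{-\alpha}+O(q^i)$.
The same formulas hold for $F'$, and $[y,F'_y]=-[x,F'_x]$ is orthogonal to $\h$.
Substituting in (\ref{br}) gives the result.
\end{proof}

\subsection{Level and symbol}

For $d\geq2$, say that $F\in\cH$ has level $\geq d$ if $F_x,F_y\in\gamma_{d-1}$.
Let $\cH^d$ be the space of these elements, so that $\cH^2=\cH$.

The Lie algebra $\f'$ is free. Hence $\gamma_{d-1}/\gamma_d$ is the component
$\on{Lie}_{d-1}(H)$ of the free Lie algebra on $H$. It is a direct summand of
the $\kk[x,y]$-module $H^{\otimes(d-1)}=\kk[u_1,\dots,u_{d-1}]$, on which $x,y$
act by the coprime polynomials $\sum a_i$, $\sum b_i$. By (\ref{inv}), each
$F\in\cH^d$ therefore determines a unique $w\in\on{Lie}_{d-1}(H)$ with
$$F_x\equiv y\cdot w,\qquad F_y\equiv-x\cdot w\pmod{\gamma_d}.$$
We view $w$ as a polynomial $S_F$ on
$$U_d:=\{(u_1,\dots,u_d)\in(\kk^2)^d\mid u_1+\dots+u_d=0\}$$
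and call it the symbol of $F$. The symbol embeds $\cH^d/\cH^{d+1}$ in $\kk[U_d]$,
and takes weight $n$ to degree $n+1-2d$. A linear substitution $g$ of $x,y$
multiplies $[x,y]$ by $\det g$ and, by the chain rule, replaces $w$ by
$\det(g)\,g(w)$. So
\begin{equation}\label{equiv}
S_{gF}=\det(g)^d\,g(S_F).
\end{equation}

Let $w(q)\in\g$ be the image of $w$ under the Lie morphism extending the linear
map $H\to\g$, $P\mapsto P(\ad x,\ad y_0)q$.

\begin{lemma}\label{lem:symb}
If $F\in\cH^d$, then $F^\g$ has order $\geq d$ and
$\partial_\alpha F^\g=(w(q),e_\alpha)+O(q^d)$. For $\g=\gl_N$, $N\geq d$, the
coefficient of $q_{12}q_{23}\cdots q_{d1}$ in $F^\g$ is
$S_F(u_{12},u_{23},\dots,u_{d1})$.
\end{lemma}

\begin{proof}
The function $F^\g$ vanishes at $q=0$, and $F_y=-[x,w(q)]+O(q^d)$. The first
formula follows from $\partial_\alpha F^\g=(F_y,e_\alpha)/\alpha(x)$. For the
second, take $e_\alpha=e_{d1}$ and read off the $(1,d)$ entry of $w(q)$.
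\end{proof}

It follows that $S_F$ is invariant under cyclic permutations of the $u_i$, and
that the level of $F$ is its order on $\gl_N$ for large $N$. By Lemma
\ref{lem:br}, $\{\cH^i,\cH^j\}\subset\cH^{i+j-2}$.

\subsection{The quadratic and cubic terms}

By (\ref{metab}) and Lemma \ref{lem:symb}, the initial form of $F_m^\g$ is
\begin{equation}\label{quad}
Q_m=\sum_{\alpha>0}p_m(u_\alpha)N_\alpha.
\end{equation}
By (\ref{rot}), the operator $-\{Q_m,\cdot\}_0$ multiplies a monomial
$q_{\alpha_1}\cdots q_{\alpha_d}$ by $\sum_ip_m(u_{\alpha_i})$. To tell these
eigenvalues apart we use Vandermonde's determinant in the following form:

\smallskip
(V) \emph{If $v_1,\dots,v_k$ are nonzero elements of a field with distinct squares,
the sequences $(v_i^m)_{m=3,5,\dots}$ are linearly independent over this field.}
\smallskip

A \emph{triple} is a set $\tau=\{\alpha,\beta,\gamma\}\subset R$ with
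$\alpha+\beta+\gamma=0$. Any two of its roots are linearly independent.
We put $q_\tau:=q_\alpha q_\beta q_\gamma$.

\begin{lemma}\label{lem:cubic}
The element $C:=\{F_3,F_5\}$ lies in $\cH^3$, and $S_C\neq0$. The cubic part of
$C^\g$ is $\sum_\tau c_\tau q_\tau$, where for every triple
$\tau=\{\alpha,\beta,\gamma\}$ the coefficient $c_\tau$ is a nonzero polynomial in
$u_\alpha,u_\beta$.
\end{lemma}

\begin{proof}
We have $\{Q_3,Q_5\}_0=0$ on every $\gl_N$, so $C\in\cH^3$. By (\ref{metab}),
modulo terms of degree $\geq2$ in $y$, we have $(F_m)_x\equiv0$ and
$(F_m)_y\equiv-m(\ad x)^{m-1}y$. By (\ref{br}), the part of $C$ of degree $3$ in $y$ is
$$15\,\big((\ad x)^2y,[y,(\ad x)^4y]\big).$$
Take $x\in\gl_3$ diagonal and $y=e_{12}+e_{23}+e_{31}$, and let $a_1,a_2,a_3$ be
the eigenvalues of $\ad x$ on these three matrices. The expression becomes
$\pm15\prod_{i<j}(a_i^2-a_j^2)$, which is not identically zero. So $C_y$ has a
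nonzero part of degree $2$ in $y$. Elements of $\gamma_3$ have degree $\geq3$ in
$y$, hence $C\notin\cH^4$. Finally, Lemma \ref{lem:symb} gives
$c_\tau=S_C(u_\alpha,u_\beta,u_\gamma)\,([e_\alpha,e_\beta],e_\gamma)$, and the
four coordinates of $u_\alpha,u_\beta$ are independent variables.
\end{proof}

\section{Density on simple Lie algebras (proof of Theorem \ref{thm:simple})}
\label{sec:simple}

\subsection{Passing to initial forms}

Let $T\subset G$ be the maximal torus and let $K$ be the field of $T$-invariant
rational functions of $(x,y_0,q)$. It is generated by independent variables,
namely the coordinates of $x,y_0$ and a basis of the $T$-invariant Laurent
monomials in $q$. Generic pairs are conjugate to pairs (\ref{slice}), so
$\kk(\g\times\g)^G$ is a subfield of $K$. Both fields have transcendence degree
$\dim\g$. Differential operators therefore extend uniquely from this subfield to $K$.

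Let $\cL\subset K$ be the span of the initial forms of the $F^\g$, $F\in\s$.
By Lemma \ref{lem:br}, it is a Lie algebra for $\{\ ,\ \}_0$. If a nonzero
differential operator kills all the $F^\g$, then its lowest order part under the
scaling of $q$ is a nonzero differential operator on $K$ which kills $\cL$.
For part 1), it thus suffices to show that no such operator exists.

\subsection{The differential closure}

Let $\overline\cL\subset K$ be the common kernel of all differential operators
on $K$ which kill $\cL$.

\begin{lemma}\label{lem:clos}
1) $\overline\cL$ is a Lie algebra for $\{\ ,\ \}_0$.

2) Let $f\in K$ and let $B\subset K$ be a subalgebra with $fB\subset\overline\cL$.
Then $fg\in\overline\cL$ for every $g\in K$ algebraic over the fraction field of $B$.

3) Let $f_1,\dots,f_k\in K$, and let $t_1,\dots,t_k\in K^M$ be distinct. If
$\sum_if_i\varphi(t_i)\in\overline\cL$ for every polynomial $\varphi$ over $\kk$,
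then each $f_i\varphi(t_i)$ lies in $\overline\cL$.
\end{lemma}

\begin{proof}
Let $D$ be an operator which kills $\cL$.

1) For $f\in\cL$, the operator $D\circ\{f,\cdot\}_0$ kills $\cL$, hence
$\overline\cL$. So $\{\cL,\overline\cL\}_0\subset\overline\cL$. The same argument
now applies to $f\in\overline\cL$.

2) Choose a transcendence basis $t$ in $B$. On the field of elements algebraic
over $\kk(t)$, the map $g\mapsto D(fg)$ has the form $\sum c_\nu\partial_t^\nu g$
with $c_\nu\in K$. It kills $\kk[t]$, so all $c_\nu$ vanish.

3) With formal variables $\lambda=(\lambda_1,\dots,\lambda_M)$, write
$D(f_ie^{\lambda\cdot t_i})=A_i(\lambda)e^{\lambda\cdot t_i}$, where
$A_i\in K[\lambda]$. The sum of these series is zero. Distinct exponentials are
linearly independent over $K[\lambda]$, so each $A_i$ is zero.
\end{proof}

For a triple $\tau=\{\alpha,\beta,\gamma\}$, set
$E_\tau:=\kk(u_\alpha,u_\beta)$ and $K_\tau:=E_\tau(N_\alpha,N_\beta,N_\gamma,q_\tau)$.

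\begin{proposition}\label{prop:field}
$K_\tau\subset\overline\cL$ for every triple $\tau$.
\end{proposition}

\begin{proof}
Put $p_m(\tau):=p_m(u_\alpha)+p_m(u_\beta)+p_m(u_\gamma)$. This is the sum of the
$m$th powers of nine linear forms in $(x,y_0)$, which have distinct squares.
By (V), the sequence $p(\tau)=(p_m(\tau))_{m=3,5,\dots}$ determines $\tau$.
Again by (V), the differentials $dp_m(\tau)$ span the differentials of the nine
forms. So $E_\tau$ is algebraic over $\kk(p(\tau))$. For both statements, finitely
many $m$ suffice.

Apply the operators $\{Q_m,\cdot\}_0$ to the initial form of $C^\g$. We get
$\sum_\tau c_\tau q_\tau\varphi(p(\tau))\in\cL$ for all polynomials $\varphi$.
Parts 3) and 2) of Lemma \ref{lem:clos}, together with $c_\tau\in E_\tau^\times$,
give $E_\tau q_\tau\subset\overline\cL$ for every $\tau$.

Now fix $\tau$. Put $\theta:=q_\tau$ and $B:=E_\tau[N_\alpha,N_\beta,N_\gamma]$.
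Let $\epsilon_1,\epsilon_2,\epsilon_3$ be the elementary symmetric functions of
$N_\alpha,N_\beta,N_\gamma$, and let $\partial$ be the sum of the partial
derivatives in these variables. We have
$\epsilon_3/\theta\in E_\tau q_{-\tau}\subset\overline\cL$. For
$\varphi,\chi\in B$, formula (\ref{rot}) gives
\begin{equation}\label{three}
\{\varphi\theta,\epsilon_3/\theta\}_0=\partial(\varphi\epsilon_3),\qquad
\{\chi,\varphi\theta\}_0=-(\partial\chi)\varphi\theta,\qquad
\{\theta^j,\varphi\theta\}_0=j(\partial\varphi)\theta^{j+1}.
\end{equation}
Let $M:=\{\varphi\in B\mid\varphi\theta\in\overline\cL\}$, which contains
$E_\tau$. By the first two formulas, $M$ is stable under multiplication by
$\partial^2(\varphi\epsilon_3)$ whenever $\varphi\in M$. Taking successively
$\varphi=1,\epsilon_1,\epsilon_1^2$ gives the multipliers
$$2\epsilon_1,\qquad 6\epsilon_2+2\epsilon_1^2,\qquad
18\epsilon_3+12\epsilon_1\epsilon_2+2\epsilon_1^3.$$
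So $M\supset E_\tau[\epsilon_1,\epsilon_2,\epsilon_3]$, and $M=B$ by Lemma
\ref{lem:clos}, 2). As $\partial:B\to B$ is onto, the third formula in
(\ref{three}) gives $B\theta^j\subset\overline\cL$ for all $j\geq1$, by induction.
Applying Lemma \ref{lem:clos}, 2) to $\theta B[\theta]$ ends the proof.
\end{proof}

\subsection{End of the proof}

The root system is irreducible of rank $\geq2$. Two roots which are neither
proportional nor orthogonal belong, up to sign, to a common triple. Hence every
root belongs to a triple. Moreover, we may list the triples as
$\tau_1,\dots,\tau_k$ so that each $\tau_j$ with $j\geq2$ shares a root, up to
sign, with an earlier $\tau_i$. By (\ref{rot}), we then have
$\{K_{\tau_i},K_{\tau_j}\}_0\neq0$.

The field generated by the $K_\tau$ contains the coordinates of $x,y_0$ and all
the $N_\alpha$. Each positive root which is not simple is a sum of two positive
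roots. This gives $|R|/2-r$ monomials $q_\tau$ which are multiplicatively
independent modulo the $q_\alpha q_{-\alpha}$. The transcendence degree is
therefore at least $2r+|R|/2+(|R|/2-r)=\dim\g$. So the differentials of the
generators of the $K_\tau$ span $\Omega^1_K$.

Let $\phi_j$ be the linear combination of the generators of $K_{\tau_j}$ with
indeterminate coefficients, all independent and collectively denoted $\lambda$.
Put $\phi:=\phi_1+\dots+\phi_k$. By Proposition \ref{prop:field} and Lemma
\ref{lem:clos}, 1), all coefficients of the power series in $\lambda$
$$\{\dots\{e^{\phi_1},e^{\phi_2}\}_0,\dots,e^{\phi_k}\}_0=A(\lambda)e^{\phi}$$
lie in $\overline\cL$. Here $A\in K[\lambda]$, and its part of top degree is
$$A_{\rm top}=\prod_{j=2}^k\{\phi_1+\dots+\phi_{j-1},\phi_j\}_0\neq0.$$
Let $D$ be a nonzero differential operator, with principal symbol $\on{symb}_D$.
The polynomial $e^{-\phi}D(Ae^\phi)$ has top part
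$A_{\rm top}\cdot\on{symb}_D(d\phi)$. This is nonzero, since the coefficients of
$d\phi$ span $\Omega^1_K$. So $D$ does not kill $\overline\cL$, and therefore does
not kill $\cL$. This proves part 1).

Part 1) also holds for any subspace $\s'\subset\s$ of finite codimension. Indeed,
if $D\neq0$ kills $\s'$, then $D(\s)$ is finite dimensional. It is then killed by
some $D'\neq0$, and $D'D\neq0$ kills $\s$.

The operators of order $\leq N$ form the dual of the space of $N$-jets at the
generic point of $Z:=(\g\times\g)/\!/G$. So each such $\s'$ surjects onto the
$N$-jets at all points of some dense open subset of $Z$. Choose smooth points
$\zeta_1,\dots,\zeta_s$ successively, taking for $\s'$ the elements whose
$N$-jets vanish at the points already chosen. Then $\s$ surjects onto the direct
sum of the jet spaces at the $\zeta_i$. This is an open condition on
$(\zeta_1,\dots,\zeta_s)$, and pulling back to $(\g\times\g)^s$ gives part 2).
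\qed

\section{Solvable quotients (proof of Theorem \ref{thm:solv})}\label{sec:solv}

\subsection{The upper bound}

Let $L_d$ be the space of cyclic words $\langle v\,e_d\rangle$, where $v$ is a
multilinear Lie polynomial in letters $e_1,\dots,e_{d-1}$. It has dimension
$(d-2)!$. It is stable under $S_d$, and is spanned by the trivalent trees with
leaves $e_1,\dots,e_d$. For $F\in\cH^d$ and $u\in U_d$, put
$$F[u]:=\sum S_F(u_{i_1},\dots,u_{i_d})\,\langle e_{i_1}\cdots e_{i_d}\rangle,$$
where the sum runs over the cyclic orders of $\{1,\dots,d\}$. As the symbol is a
Lie element, $F[u]\in L_d$. We obtain an embedding
$$\cH^d/\cH^{d+1}\hookrightarrow W:=(L_d\otimes\kk[U_d])^{S_d}.$$
By (\ref{equiv}), the $S_3$-invariant elements land in the part $W'$ on which
$S_3$ acts by $\on{sgn}^d$.

Identify $U_d$ with the space of $d\times3$ matrices $(a_i,b_i,c_i)$ whose row and
column sums vanish. For $d\geq3$, no nontrivial element of $S_d\times S_3$ acts on
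it by a scalar. By Molien's formula, the ring $I:=\kk[U_d]^{S_d\times S_3}$ satisfies
\begin{equation}\label{molien}
\dim I_n=\frac{n^{2d-3}}{6\,d!\,(2d-3)!}+O(n^{2d-4}).
\end{equation}
The graded $I$-modules $W'$ and $W$ are finitely generated and torsion free, of
ranks $(d-2)!$ and $6(d-2)!$. Now $\dim_{n,d}V$ is the dimension of the image of
the weight $n$ part of $V$ in $\cH/\cH^{d+1}$, and levels $<d$ contribute
$O(n^{2d-5})$. So the expression in Theorem \ref{thm:solv} is an upper bound for
$\dim_{n,d}\cH^{S_3}$, and six times it is an upper bound for $\dim_{n,d}\cH$.
It remains to prove the lower bound for $\s$.

\subsection{The symbols of $\s$ have full rank}

On $U_d$, put $P_m:=\sum_ip_m(u_i)$. For $F\in\cH^d$, Lemmas \ref{lem:br},
\ref{lem:symb} and formula (\ref{quad}) give
\begin{equation}\label{mult}
S_{\{F_m,F\}}=-P_mS_F.
\end{equation}

\begin{lemma}\label{lem:rank}
For $d\geq3$ and generic $u\in U_d$, the elements $F[u]$ with $F\in\s\cap\cH^d$
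span $L_d$.
\end{lemma}

\begin{proof}
For $d=3$ this is Lemma \ref{lem:cubic}. Let $d\geq4$, $F\in\cH^3$ and
$F'\in\cH^{d-1}$. On $\gl_d$, the monomial $q_{12}\cdots q_{d1}$ arises in
$\{F,F'\}_0$ from a $3$-cycle and a $(d-1)$-cycle which share a chord, with
opposite orientations. By Lemmas \ref{lem:br} and \ref{lem:symb},
$$S_{\{F,F'\}}(u)=-\sum_{i\in\ZZ/d}\omega(u_i+u_{i+1})\,S_F(t_{i,i+1})\,
S_{F'}(u_i+u_{i+1},u_{i+2},\dots,u_{i-1}),$$
where $t_{ij}:=(u_i,u_j,-u_i-u_j)\in U_3$. Since $S_F$ is antisymmetric, this reads
\begin{equation}\label{graft}
\{F,F'\}[u]=-\sum_{i<j}\omega(u_i+u_j)\,S_F(t_{ij})\,\iota_{ij}\big(F'[u^{ij}]\big).
\end{equation}
Here $u^{ij}\in U_{d-1}$ is obtained by replacing $u_i,u_j$ by their sum, and
$\iota_{ij}:L_{d-1}\to L_d$ replaces the corresponding letter by $[e_i,e_j]$.

Let $\{i,j\}\neq\{i',j'\}$, say $i\notin\{i',j'\}$. The linear form $a_i$ is an
entry of $t_{ij}$, and $-a_i$ is not. Since $d\geq4$, neither is an entry of
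$t_{i'j'}$. By (V), the $P_m$ separate the points $t_{ij}$, $i<j$, when $u$ is
generic. By (\ref{mult}) applied to $C$, we may then choose $F\in\s\cap\cH^3$ so
that the coefficient $\omega(u_i+u_j)S_F(t_{ij})$ in (\ref{graft}) is nonzero for
one prescribed pair only.

By induction, the span in the statement contains $\iota_{ij}(L_{d-1})$ for all
$i<j$. These spaces span $L_d$, since every trivalent tree has two leaves
attached to the same vertex.
\end{proof}

\subsection{The ring of frequencies}

\begin{lemma}\label{lem:ideal}
For $d\geq4$, there is a nonzero homogeneous $\delta\in I$ with
$\delta I\subset\kk[P_3,P_5,\dots]$.
\end{lemma}

\begin{proof}
Let $v_1,\dots,v_{3d}$ be the matrix entries on $U_d$. Let $I'\subset I$ be the
ring of symmetric polynomials in them. Then $I$ is finite over $I'$.

We claim that a permutation of the entries which preserves $U_d$ lies in
$S_d\times S_3$. It preserves the orthogonal space $\{(r_i+s_j)_{i,j}\}$. The
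matrices with entries $0,1$ in this space are unions of rows or unions of columns.
The minimal nonzero ones are the rows, of size $3$, and the columns, of size
$d\neq3$. This proves the claim. It follows that the symmetric polynomials
separate generic orbits of $S_d\times S_3$, so $I$ and $I'$ have the same fraction
field. Hence $\delta_0I\subset I'$ for some nonzero homogeneous $\delta_0$.

Put $\Delta:=\prod_{i<j}(v_i+v_j)$, which is nonzero on $U_d$. The product of
$\Delta$ with any Schur polynomial in the $v_i$ is a Schur $P$-polynomial, and is
therefore a polynomial in the odd power sums (\cite[III.8]{Mac}). The first power
sum vanishes on $U_d$, and the others are the $P_m$. So we may take
$\delta=\Delta\delta_0$.
\end{proof}

By Lemma \ref{lem:rank}, there are $(d-2)!$ homogeneous elements of $\s\cap\cH^d$
whose symbols are linearly independent over $I$. By (\ref{mult}) and Lemma
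\ref{lem:ideal}, their multiples by $\delta I$ are again symbols of elements of
$\s\cap\cH^d$. So these symbols contain a free graded $I$-module of rank $(d-2)!$.
With (\ref{molien}), this gives the lower bound. \qed

\section{Analytic aspects}\label{sec:an}

\subsection{Complex germs (proof of Corollary \ref{cor:an})}

Let $\mu_0$ be the solution attached to the Knizhnik--Zamolodchikov associator.
By \cite[Section 9]{AET}, it converges on $\g$, convergent tangential
automorphisms form a group, and $g^{-1}\partial_0g-\partial_0$ has convergent
components whenever $g$ is convergent.

Write $\mu=g\mu_0$ with $g\in\on{KRV}(\CC)$, and put
$v:=g^{-1}\partial_0g-\partial_0\in\widehat\krv$. Then
\begin{equation}\label{affine}
\lbr A_\mu,B_\mu\rbr=\lbr A_{\mu_0},B_{\mu_0}\rbr+\mu_0^{-1}v\mu_0.
\end{equation}
On $\g\times\g$, the last term is the transport of $v$ by an analytic
diffeomorphism germ. The components of $v$ converge, so its Hamiltonian is a
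convergent series of invariant polynomials. Its $(N+1)$-jets at finitely many
points are those of an invariant polynomial, since the latter form a finite
dimensional, hence closed, space.

Apply Theorem \ref{thm:simple}, 2) at the points corresponding to the $\xi_i$
under the diffeomorphism. We obtain $v'\in\grt_1$ with the same $N$-jets as $v$
there. Solving degree by degree gives $g'\in\exp(\widehat\grt_1)$ with
$g'^{-1}\partial_0g'-\partial_0=v'$. As $\Phi\mapsto\mu_\Phi$ is a morphism of
torsors, $g'\mu_0=\mu_\Phi$ for some associator $\Phi$. Since $v'$ is polynomial,
(\ref{affine}) for $\mu$ and for $\mu_\Phi$ gives the result. \qed

\subsection{$\ell$-adic flows (proof of Theorem \ref{thm:gal})}

We use the following results (\cite{Dr,Ih2,Ih3}). Each $\gamma\in\Gamma$
determines $f_\gamma\in\pi$ satisfying the Grothendieck--Teichm\"uller relations.
Up to an inner automorphism, $\gamma$ acts on $\pi$ by the automorphism
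$\alpha_{f_\gamma}$ of \cite{AET}. The lowest term of $\log f_\gamma(e^x,e^y)$ lies
in $\grt_1$. Finally, by the nonvanishing of Soul\'e's characters, for each odd
$m\geq3$ there is $\gamma_m\in\Gamma$ for which this term has weight $m$ and
nonzero class in $H$.

We take for $\sigma_m$ a suitable multiple of this term. The lowest term of a
group commutator is the bracket of the lowest terms, when that bracket is nonzero.
So $\s$ is spanned by lowest terms of derivations $\log\alpha_{f_\gamma}$.

Let ${\mathcal O}$ be the integral Tate algebra of $\Lambda\times\Lambda$. The
Campbell--Baker--Hausdorff series makes $\Lambda\otimes{\mathcal O}$ an inverse
limit of nilpotent groups of $\ell$-power exponent. So the two coordinate maps
define a morphism from $\pi$ to this group. It follows that $\alpha_{f_\gamma}$
acts on $\Lambda\times\Lambda$ by power series in ${\mathcal O}$. This action is
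the identity modulo $\ell^2$, because $X$ and $Y$ are sent to conjugates.

By \cite{Po}, the iterates of such a map extend to an analytic flow with time in
$\ZZ_\ell$. By compactness of $\Gamma$, this flow stays in Galois orbits. Its
generator $v_\gamma$ is a convergent vector field, whose Taylor series is the
specialization of $\log\alpha_{f_\gamma}$.

Let $(x,y)$ be a generic point of $\g\times\g$ over $\overline\QQ_\ell$. Its
symplectic leaf has dimension $2(\dim\g-r)$, and $G$ acts locally freely there,
with moment map $x+y$. Two facts follow. First, the invariant polynomials of $x$,
$y$, $x+y$ have rank $3r$. Second, the Hamiltonian fields of invariant functions
span the symplectic orthogonal of the $G$-orbit, which meets the tangent space of
the orbit in dimension $r$. By Theorem \ref{thm:simple}, 2), the fields of $\s$
and the infinitesimal conjugations therefore span a space of dimension
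$$e:=2\dim\g-3r.$$

A minor of convergent power series is nonzero if the minor formed from the lowest
terms of its columns is nonzero. So outside the zero set of a nonzero convergent
series, the following hold at $\rho$:

(a) the invariant polynomials of $x$, $y$, $\log(e^xe^y)$ have rank $3r$, so that
${\mathcal F}(\rho)$ is a manifold of dimension $e$ near $\rho$;

(b) finitely many $v_\gamma$ and the infinitesimal conjugations span a space of
dimension at least $e$.

The corresponding flows preserve ${\mathcal F}(\rho)$. Composing them and applying
the implicit function theorem, we see that the orbit contains a neighborhood of
$\rho$ in ${\mathcal F}(\rho)$. Since the group acts by homeomorphisms, the orbit
is open.

Such a neighborhood has at least $C\ell^{me}$ residues modulo $\ell^m$, for some
$C>0$. A conjugacy class of pairs in $P/\exp(\ell^m\Lambda)$ has at most
$\ell^{m\dim\g}$ elements. This gives the last assertion. \qed

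\end{document}
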